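\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\title{Cocycle expansion and slim triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kielak and Nowak: the fundamental group of a compact manifold is Gromov hyperbolic whenever some residual chain of its finite covers has uniform cocycle expansion in codimension two. The proof bounds the slimness of a geodesic triangle by a count inside one finite cover. It neither lifts expansion to the universal cover nor relies on an isoperimetric characterisation of hyperbolicity.
\end{abstract}

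\maketitle

\section{Introduction}

Coboundary expansion, introduced by Linial--Meshulam \cite{LM06}, Gromov \cite{Gro10} and Dotterrer--Kahle \cite{DK12}, is an analogue for cell complexes of the edge expansion of graphs. Its weaker variant, cocycle expansion, asks that every cochain with small coboundary be close to a cocycle in the Hamming distance.

A descending sequence $(N_i)_i$ of finite-index subgroups of a group is a \emph{residual chain} if its intersection is trivial; the subgroups need not be normal. Kielak and Nowak discovered that expansion along such a chain constrains the geometry of the group.

\begin{theorem}[Kielak--Nowak \cite{KN25}]\label{main}
Let $G$ be the fundamental group of a compact connected triangulated $n$-manifold $X$, with or without boundary, and let $(N_i)_i$ be a residual chain in $G$. Assume that, over some non-trivial abelian group $\A$, the covers $X_i=N_i\backslash\widetilde X$ are $(n-2)$-cocycle expanders with a common constant $\lambda>0$. Then $G$ is Gromov hyperbolic.
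\end{theorem}

When there is a boundary, cochains are understood to vanish on it. This convention is not stated in the arXiv version of \cite{KN25}, but the Poincar\'e duality used there requires it. It cannot be dropped: at the end of the article we show that with unrestricted cochains $T^2\times D^{n-2}$ is a counterexample for every $n\geqslant4$.

The purpose of this article is to give a simpler proof of Theorem~\ref{main}. The original argument shows that nearest cocycles are local, uses this to lift expansion to $\widetilde X$, and deduces a linear homological isoperimetric inequality. Hyperbolicity is then quoted from Gersten \cite[Theorem 5.2]{Ger96} and from the proof of Kielak--Kropholler \cite[Proposition 4.1]{KK21}. The latter follows Bridson--Haefliger \cite[Theorem III.H.2.9]{BH99}: a fat triangle is cut down to a hexagon or a quadrilateral, and in each of the two cases a filling is estimated along the long sides and then in the remaining region. The same construction appears in the more recent \cite{MPSV24}.

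We replace the locality, the lifting and the quoted criterion by one count. We copy a geodesic triangle into a finite cover, fill it there minimally, and measure the filling in balls centred on one side. Expansion makes this quantity grow at most linearly with the radius, while it grows at least quadratically until the ball reaches another side. Hence another side is close. Apart from standard facts about the definition of hyperbolicity, the only external input is Poincar\'e duality. The resulting slimness constant is explicit, and linear in $1/\lambda$.

Several ingredients have precedents. The use of duality, and of finite covers containing a given piece of $\widetilde X$, comes from \cite{KN25}. Comparing upper and lower bounds for fillings in balls is the scheme by which Kleiner--Lang \cite[Theorem 1.1]{KL20} prove their slim simplices theorem, using integral currents, coning inequalities and a bound on the asymptotic rank. Finding a long path in each layer of a filling is an idea used in \cite{BH99,KK21}. Lemma~\ref{restriction} is a standard observation in the study of expanders, see for example \cite{EK16}. What we add is that the comparison can be made directly in a finite cover, where one slicing estimate gives both bounds.

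\section{Cocycle expansion and minimal cochains}

We fix $X$ and $\A$ as in Theorem~\ref{main}. We assume that $n\geqslant2$, since otherwise $G$ is cyclic.

Let $Y$ be a cover of $X$ with the lifted triangulation. A simplex is \emph{interior} if it is not contained in $\partial Y$. Unless stated otherwise, cochains are simplicial, take values in $\A$, and are supported on interior simplices. We write $d^*$ for the coboundary map and $Z^j(Y)$ for the group of $j$-cocycles. The \emph{Hamming norm} $\|c\|$ is the number of simplices on which $c$ is non-zero.

A finite cover $Y$ is a \emph{$j$-cocycle expander with constant $\lambda>0$} if every $j$-cochain $c$ satisfies
\[
\|d^*c\|\geqslant\lambda\min_{z\in Z^j(Y)}\|c-z\|.
\]
Taking the minimum over coboundaries only gives the stronger notion of a coboundary expander, so Theorem~\ref{main} covers these too.

A cochain on a finite cover is \emph{minimal} if it has the least norm among cochains with the same coboundary. The \emph{restriction} of a cochain to a set of simplices agrees with it on that set and is zero elsewhere.

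\begin{lemma}\label{restriction}
Let $Y$ be a $j$-cocycle expander with constant $\lambda$. If $c'$ is a restriction of a minimal $j$-cochain $c$, then $\lambda\|c'\|\leqslant\|d^*c'\|$.
\end{lemma}

\begin{proof}
For every cocycle $z$ we have
\[
\|c'\|+\|c-c'\|=\|c\|\leqslant\|c-z\|\leqslant\|c'-z\|+\|c-c'\|.
\]
Thus $\min_z\|c'-z\|=\|c'\|$, and we apply expansion to $c'$.
\end{proof}

\section{Slicing and growth of minimal cochains}\label{sec:slices}

The \emph{dual graph} $\Gamma(Y)$ has the $n$-simplices of $Y$ as vertices. Its edges are the interior $(n-1)$-simplices, each joining the two $n$-simplices that contain it. The link of an interior $(n-2)$-simplex $\sigma$ is a circle, so the edges of $\Gamma(Y)$ containing $\sigma$ form a circuit $P_\sigma$. For an $(n-2)$-cochain $c$, every edge in $\supp d^*c$ lies on some $P_\sigma$ with $\sigma\in\supp c$.

Fix an integer $L\geqslant1$ bounding the lengths of these circuits in $\Gamma(X)$. The same bound holds in every cover.

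\subsection{Slicing}
Let $Y$ be a finite cover of $X$, let $x$ be a vertex of $\Gamma(Y)$, and let $c$ be an $(n-2)$-cochain with coboundary $p=d^*c$. For an integer $k\geqslant0$, let $B_k$ be the ball of radius $kL$ about $x$; balls are always closed, and are regarded as induced subgraphs. Let $p_k$ be the restriction of $p$ to the edges of $B_k$, and let $c_k$ be the restriction of $c$ to the simplices $\sigma$ with $P_\sigma\subseteq B_k$. We define the \emph{area} $a_k$ and the \emph{slice} $s_k$ by
\[
a_k=\|c_k\|,\qquad s_k=p_k-d^*c_k.
\]

\begin{lemma}[Size of slices]\label{slice}
The slice $s_k$ is supported in $B_k$, and
\[
\|s_k\|\leqslant L(a_{k+1}-a_k).
\]
\end{lemma}

\begin{proof}
Both $p_k$ and $d^*c_k$ are supported in $B_k$, and on $B_k$ their difference agrees with $d^*(c-c_k)$. So every edge of $\supp s_k$ lies on a circuit $P_\sigma$ with $\sigma\in\supp(c-c_k)$. This circuit meets $B_k$, and hence is contained in $B_{k+1}$. There are at most $a_{k+1}-a_k$ such simplices $\sigma$, and each accounts for at most $L$ edges.
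\end{proof}

\subsection{Growth}
We keep the above notation. In an expander, a minimal cochain inherits linear growth from its coboundary.

\begin{proposition}[Linear growth]\label{growth}
Let $Y$ be an $(n-2)$-cocycle expander with constant $\lambda$, and put $\kappa=L/\lambda$. If $c$ is minimal and $\|p_k\|\leqslant6kL$ for all $k$, then
\[
a_k\leqslant6\kappa k+6\kappa^2\quad\text{for all }k.
\]
\end{proposition}

\begin{proof}
Lemmas~\ref{restriction} and~\ref{slice} give
\[
\lambda a_k\leqslant\|d^*c_k\|\leqslant\|p_k\|+\|s_k\|\leqslant6kL+L(a_{k+1}-a_k),
\]
that is,
\begin{equation}\label{recursion}
a_k-6\kappa k\leqslant\kappa(a_{k+1}-a_k).
\end{equation}
Since $a_k\leqslant\|c\|$, the left-hand side attains its maximum at some $k=m$. Comparing its values at $m$ and $m+1$, we get $a_{m+1}-a_m\leqslant6\kappa$. By \eqref{recursion} with $k=m$, the maximum is at most $6\kappa^2$.
\end{proof}

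\section{Geodesic triangles and hyperbolicity}

The group $G$ acts freely and cocompactly on the connected, locally finite graph $\Gamma=\Gamma(\widetilde X)$. It is therefore hyperbolic if there is a constant $\delta$ such that, in every triangle formed by three geodesic edge paths in $\Gamma$, each vertex on a side is within $\delta$ of the union of the other two sides; see \cite[Chapters I.8 and III.H]{BH99}.

Orient the simply connected manifold $\widetilde X$, and with it all of its $n$-simplices. An oriented interior $(n-1)$-simplex appears with opposite signs in the boundaries of its two $n$-simplices, and we direct the corresponding edge of $\Gamma$ towards the one with the positive sign. Finitely supported cochains of degrees $n-1$ and $n$ thus become $1$-chains and $0$-chains of $\Gamma$, and $d^*$ between them becomes the boundary map of the graph.

Poincar\'e duality (\cite[Theorem 3.35]{Hat02}, applied to the interior of $\widetilde X$) gives
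\[
H^{n-1}_{\mathrm{comp}}(\widetilde X,\partial\widetilde X;\ZZ)\cong H_1(\widetilde X;\ZZ)=0.
\]
Hence every closed edge path in $\Gamma$, viewed as an integral $(n-1)$-cocycle, is the coboundary of a finitely supported integral cochain vanishing on $\partial\widetilde X$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Delta$ be a geodesic triangle in $\Gamma$, let $x$ be a vertex on a side $\gamma$, and let $D$ be the distance from $x$ to the union of the other two sides. We will show that
\[
D\leqslant L+7L^2/\lambda.
\]

Choose a ball $B\subseteq\Gamma$ about $x$ that contains $\Delta$, and let $R$ be its radius. Only finitely many elements of $G$ move $x$ by at most $2R+1$, so some $N_i$ contains none of them except the identity. The covering map then takes $B$ isomorphically onto the ball of radius $R$ about the image of $x$ in $\Gamma(X_i)$, preserving distances from the centre. We identify the two balls, carrying over the orientations of their simplices.

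Pick $\alpha\in\A\smallsetminus\{0\}$, and let $p$ be the $(n-1)$-cochain obtained by running once around $\Delta$ with coefficient $\alpha$. On $\widetilde X$ it is the coboundary of a finitely supported cochain. Summation over the fibres of $\widetilde X\to X_i$ commutes with $d^*$, so $p$ is a coboundary on $X_i$ as well. Let $c$ be a minimal cochain on $X_i$ with $d^*c=p$, and adopt the notation of Section~\ref{sec:slices} with $Y=X_i$.

Any two vertices of $\Delta$ lying in $B_k$ are at most $2kL$ apart in $\Gamma$. Each side, being geodesic, therefore has at most $2kL$ edges in $B_k$. So $\|p_k\|\leqslant6kL$ for all $k$, and Proposition~\ref{growth} applies.

Now suppose that $0<kL<D$. Then $B_k\subseteq B$, and $B_k$ misses the other two sides, in particular the endpoints of $\gamma$. Hence $p_k$ is $\alpha$ times the segment of $\gamma$ of length $2kL$ centred at $x$, running from $u$ to $v$, say. By Lemma~\ref{slice}, $s_k$ is a $1$-chain in the graph $B$, and its boundary is
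\[
d^*s_k=d^*p_k=\alpha v-\alpha u.
\]
The coefficients of the boundary of a $1$-chain sum to zero over each connected component of the support of the chain. As $\alpha\neq0$, the support of $s_k$ must contain a path from $u$ to $v$. This path lies in $B\subseteq\Gamma$, and $\gamma$ is geodesic in $\Gamma$, so $\|s_k\|\geqslant2kL$. Lemma~\ref{slice} now yields
\[
a_{k+1}-a_k\geqslant2k.
\]

Put $\ell=\lceil D/L\rceil$. Summing over $0<k<\ell$ and using Proposition~\ref{growth}, we obtain
\[
\ell(\ell-1)\leqslant a_\ell\leqslant6\kappa\ell+6\kappa^2.
\]
This forces $\ell\leqslant7\kappa+1$, since otherwise $\ell(\ell-1)>7\kappa\ell>6\kappa\ell+6\kappa^2$. Thus $D\leqslant L\ell\leqslant L+7L^2/\lambda$, and $G$ is hyperbolic.
\end{proof}

We close by justifying the convention on the boundary. In this paragraph only, cochains may be non-zero there. Let $n\geqslant4$, triangulate $X=T^2\times D^{n-2}$, and take $N_i=2^i\ZZ^2$. Since $X$ is homotopy equivalent to $T^2$, there is a cellular homotopy from the identity of $X$ to a map into the $2$-skeleton. Its lift to $X_i$ gives an operator $h$ of degree $-1$ with
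\[
y=d^*hy+hd^*y
\]
for all cochains $y$ of degree at least $3$. By compactness of $X$, there is an $M$ such that each simplex of $\widetilde X$ meets the tracks of at most $M$ simplices under the lifted homotopy. Hence $\|hy\|\leqslant M\|y\|$ on every $X_i$. Taking $y=d^*c$ for an $(n-2)$-cochain $c$, we see that $c-hd^*c$ is a cocycle within distance $M\|d^*c\|$ of $c$. So with unrestricted cochains every $X_i$ is an $(n-2)$-cocycle expander with constant $1/M$, although $\pi_1(X)=\ZZ^2$ is not hyperbolic.

For closed manifolds the convention is vacuous, and surfaces with non-empty boundary have free fundamental groups. We make no claim about unrestricted cochains on $3$-manifolds with non-empty boundary.

\end{document}
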